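\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\syz}{Syz}
\DeclareMathOperator{\bour}{Bour}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Maximizing plane curves of every odd degree}
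\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex plane curve of degree $2m+1$ with only simple singularities has total Tjurina number at most $3m^2+1$. Following Dimca and Pokora, it is called {\em maximizing} when equality holds. In even degree, curves attaining the analogous bound were constructed by Persson in 1982, whereas in odd degree their existence has been an open problem beyond degree $9$. We settle it by giving two explicit maximizing curves, with different singularities, in every odd degree at least $5$. They are found by computing the Bourbaki degree of Jardim, Nasrollah Nejad and Simis on a class of curves with a prescribed syzygy of minimal degree, and then forcing it to vanish. As a consequence, a pair of positive integers is the pair of exponents of a free curve with simple singularities if and only if they differ by at most two. We also prove two converse statements, which recover the shape of the equation from the minimal syzygy.
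\end{abstract}

\maketitle

\section*{Introduction}

How singular can a plane curve of degree $n$ be, if all its singular points are simple, that is, of type $\sA$, $\sD$ or $\sE$? The usual measure is the total Tjurina number $\tau$. For $n=2m$ the question belongs to the theory of surfaces. The Picard number of the resolved double plane branched along the curve is at most $h^{1,1}$, and this gives $\tau\leq 3m^2-3m+1$. Persson \cite{Persson} called a curve {\em maximizing} if it attains this bound, and constructed such curves in all even degrees.

In odd degree there is no double plane, and the question has been approached through the syzygies of the gradient ideal. Dimca and Pokora \cite{DP} showed that Persson's maximizing curves are free. By the same method they proved that
$$\tau\leq 3m^2+1\qquad \text{when } n=2m+1,$$
with equality exactly for the free curves with exponents $(m-1,m+1)$. These are the maximizing curves of odd degree. Examples are known in degrees $5$ and $7$ (\cite{DP}) and in degree $9$ (\cite{DIPS}). Their existence in higher degree is among the open problems collected by Dimca in \cite[Section 7]{Dimca-survey}. Later work has pointed to scarcity: Janasz and Le\'sniak \cite{JL} gave a non-existence criterion, and Janasz and Pokora \cite{JP} report that only a few examples, all of low degree, are known.

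Our main result is that {\em maximizing curves exist in every odd degree $n\geq 5$}. For instance, if $T_m$ is the Chebyshev polynomial of degree $m\geq 2$, then
$$x\left(\big(x^mT_m(y/x)+z^m\big)^2-x^{2m}\right)=0$$
is such a curve.

The tool is the {\em Bourbaki degree} of Jardim, Nasrollah Nejad and Simis \cite{JNS}, which has antecedents in \cite{dPW} and \cite{DS-jumping}. Dividing the syzygy module by a syzygy of minimal degree, one obtains an ideal whose degree measures the failure of freeness. This splits the problem in two. First one needs curves with simple singularities and a syzygy of degree $m-1$. Then, among these, one needs to make the Bourbaki degree vanish.

For the first step we use the derivation tangent to a pencil. Its role in producing free curves out of the singular members of the pencil is due to Vall\`es \cite{Valles} (see also \cite{Dimca-pencils}). The difficulty here is that a union of many members is not simple at the base points, so that we can afford only two members and a line. For the second step we borrow from Chmutov \cite{Chmutov} the use of Chebyshev polynomials to place many critical points on few levels.

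The paper is organized as follows.

The first section recalls the Bourbaki sequence and the bound of Dimca and Sernesi for the initial degree of the syzygies, and restates the maximizing property in these terms.

The second section deals with the curves $xQ(A^2Q-x^N)=0$. Theorem~\ref{basic} finds their minimal syzygy and expresses their Bourbaki degree as a number of critical points. After a few examples comes the main result, Theorem~\ref{main}, which gives two maximizing curves in each odd degree. We deduce the exact maximum of $\tau$ in every degree, and the complete list of exponents of free curves with simple singularities.

The last section asks to what extent this construction is forced. A maximizing curve of odd degree $n$ must have a singular point with Coxeter number at least $2n$. Theorem~\ref{extremal} shows that if no Coxeter number exceeds $2n$, and $n$ is prime to $3$, then the curve has an equation $xQ(Q-x^m)=0$. Theorem~\ref{pell} treats curves with a line component meeting the rest with multiplicities at most two. For these, a syzygy of degree $m-1$ exists if and only if a polynomial Pell equation is solvable. These two results fall short of a classification of all maximizing curves, and we close with the questions that remain.

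\section{Preliminaries}

\subsection{Bourbaki sequences}

Let $R=\CC[x,y,z]$ and let $C=V(f)\subset\PP^2$ be a reduced singular curve of degree $n$. We identify the module $\syz(J_f)$ of syzygies of $f_x,f_y,f_z$ with the module of derivations of $R$ that kill $f$, graded by the degree of the coefficients, and we set
$$e:=\indeg(\syz(J_f)).$$
One has $e=0$ only for a union of concurrent lines. The curve is {\em free} with {\em exponents} $(e,e')$ if $\syz(J_f)\simeq R(-e)\oplus R(-e')$, in which case $e+e'=n-1$.

Let $\delta_E=x\partial_x+y\partial_y+z\partial_z$. If a homogeneous derivation $\theta$ satisfies $\theta(f)=cf$ with $c\in R$, then
\begin{equation}\label{normalize}
\theta-\frac{c}{n}\,\delta_E\in\syz(J_f),
\end{equation}
and this syzygy is nonzero unless $\theta\in R\delta_E$.

We write $\tau(C)$ for the sum of the local Tjurina numbers $\tau_p(C)$. The following is \cite[Theorem 2.1]{JNS} (see also \cite[Theorem 5.1]{DS-jumping}), stated for degree $n$ instead of $d+1$.

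\begin{Proposition}\label{bourbaki}
Suppose that $e\geq 1$ and let $\epsilon$ be a nonzero syzygy of degree $e$. There is an exact sequence of graded modules
\begin{equation}\label{sequence}
0\to R(-e)\stackrel{\epsilon}{\longrightarrow}\syz(J_f)\longrightarrow I_\epsilon(e-n+1)\to 0,
\end{equation}
where $I_\epsilon=R$ if $C$ is free, and $I_\epsilon$ is a perfect ideal of codimension two otherwise. The Bourbaki degree $\bour(C):=\deg(R/I_\epsilon)$, taken to be zero when $I_\epsilon=R$, satisfies
\begin{equation}\label{formula}
\bour(C)=(n-1)^2+e(e-n+1)-\tau(C).
\end{equation}
\end{Proposition}

We will use twice the following consequence of \eqref{sequence}:
\begin{equation}\label{multiple}
\text{every syzygy of degree less than $n-1-e$ is a multiple of $\epsilon$.}
\end{equation}

\subsection{Simple curves}

We call $C$ {\em simple} if each of its singular points is of type $\sA_k$ (with local equation $v^2=u^{k+1}$), $\sD_k$ (with local equation $u(v^2-u^{k-2})=0$, $k\geq4$), $\sE_6$, $\sE_7$ or $\sE_8$. These singularities are quasi-homogeneous, and both the Milnor and the Tjurina number equal the subscript. Their Coxeter numbers are, respectively,
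$$h=k+1,\quad 2k-2,\quad 12,\quad 18,\quad 30.$$
In each case the Arnold exponent, which is also the log canonical threshold, is $1/2+1/h$. Let $h(C)$ be the largest Coxeter number of a singular point of $C$. For a simple curve, the bound of Dimca and Sernesi \cite[Theorem 2.1]{DSer} reads
\begin{equation}\label{DS}
e\geq \Big(\frac12+\frac1{h(C)}\Big)n-2.
\end{equation}

The next lemma is known (see \cite{dPW}, \cite{DP}, and \cite{JL} for the restriction on the singularities). We include the short argument in the form needed later.

\begin{Lemma}\label{odd}
Let $C$ be a simple curve of degree $n=2m+1\geq5$. Then $e\geq m-1$, and:
\begin{enumerate}
\item[{\rm (i)}] If $e=m-1$, then $h(C)\geq 2n$ and $\bour(C)=3m^2+1-\tau(C)$.
\item[{\rm (ii)}] If $e=m+i$ with $i\geq0$, then $\tau(C)\leq 3m^2-i(i+1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{DS}, $e\geq m-3/2+n/h(C)$. Hence $e\geq m-1$, and equality forces $h(C)\geq 2n$. For $e=m+i$, formula \eqref{formula} becomes
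$$\bour(C)=3m^2+i^2-\tau(C).$$
This gives (i), and (ii) for $i=0$. Let $i\geq1$. As there are no syzygies of degree $e-1$, the sequence \eqref{sequence} shows that $I_\epsilon$ vanishes in degree $2i-1$. Then $R/I_\epsilon$ is a one-dimensional Cohen--Macaulay ring, so its Hilbert function is bounded by its degree. Thus $\bour(C)\geq\dim R_{2i-1}=i(2i+1)$.
\end{proof}

\begin{Definition}[\cite{DP}]
A simple curve of degree $2m+1\geq5$ is {\em maximizing} if $\tau(C)=3m^2+1$.
\end{Definition}

By the lemma, $C$ is maximizing if and only if $e=m-1$ and $\bour(C)=0$, that is, if and only if it is free with exponents $(m-1,m+1)$.

\section{The Bourbaki degree of two members of a pencil and a line}

\subsection{The basic computation}

Let $A,Q\in R$ be forms of degrees $a\geq0$ and $b\geq1$. Set
$$m:=a+b,\qquad N:=2a+b,\qquad G:=A^2Q.$$
We assume that $m\geq2$ and that
\begin{equation}\label{transversal}
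\text{the binary form $(AQ)(0,y,z)$ is nonzero and has $m$ distinct roots.}
\end{equation}
The curve to be studied is $C=V(f)$, where
\begin{equation}\label{curve}
f:=x\,Q\,(G-x^N).
\end{equation}
Its degree is $1+b+N=2m+1$. We regard $V(x)$ as the line at infinity. On its complement $\CC^2$ we set $x=1$ and view forms as functions of $y,z$. Let $\tau_{\rm aff}(C)$ be the sum of the Tjurina numbers of $C$ at the points of $\CC^2$.

\begin{Theorem}\label{basic}
With the above notation, $f$ is reduced and the following hold.
\begin{enumerate}
\item[{\rm (a)}] The singular points of $C$ at infinity are $a$ points of type $\sD_{N+2}$ and $b$ points of type $\sD_{2N+2}$.
\item[{\rm (b)}] One has $e=m-1$ and
\begin{equation}\label{bourformula}
\bour(C)=(m-1)^2-ab-\tau_{\rm aff}(C).
\end{equation}
\item[{\rm (c)}] Suppose that $C$ is simple and, if $a>0$, that $V(A)$ is smooth and meets $V(Q)$ transversally. Then $\bour(C)$ is the sum of the Milnor numbers of the critical points $p\in\CC^2$ of $G$ with $G(p)\neq 0,1$. In particular, $C$ is maximizing if and only if $G$ has no critical values other than $0$ and $1$.
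\end{enumerate}
\end{Theorem}

\begin{proof}
Consider the following forms of degree $m-1$:
$$g_1:=G_y/A=2QA_y+AQ_y,\qquad g_2:=G_z/A=2QA_z+AQ_z.$$
Euler's relation gives
\begin{equation}\label{euler}
yg_1+zg_2\equiv N\,AQ \pmod{x}.
\end{equation}

\smallskip
{\bf Claim 1:} The forms $g_1,g_2$ have no common zero at infinity. Hence they are coprime, and they define a subscheme of $\CC^2$ of length $(m-1)^2$.
\smallskip

By \eqref{euler}, a common zero $p$ at infinity is a root of $AQ$. By \eqref{transversal}, exactly one of $A,Q$ vanishes at $p$, and its gradient with respect to $y,z$ is nonzero there. But $(g_1(p),g_2(p))$ is a nonzero multiple of that gradient, a contradiction. The rest is B\'ezout's theorem.

The three factors in \eqref{curve} are pairwise coprime and $Q$ is reduced, by \eqref{transversal}. A repeated factor of $G-x^N$ would be prime to $A$ and would divide $G_y$ and $G_z$. It would then divide $g_1$ and $g_2$, against Claim 1. So $f$ is reduced.

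(a) The line $V(x)$ meets the rest of $C$ exactly at the roots of $AQ$. Dehomogenize near such a root $p$. If $A(p)=0$, then $x$ and $v=A\sqrt{Q}$ are local analytic coordinates, and $C$ is given by $x(v^2-x^N)=0$. This is a point of type $\sD_{N+2}$. If $Q(p)=0$, then $x$ and $v=2G-x^N$ are local coordinates, and $C$ is given by $x(v^2-x^{2N})=0$. This is a point of type $\sD_{2N+2}$.

(b) The derivation $\theta:=g_2\partial_y-g_1\partial_z$ kills $x$ and $G$. It satisfies $\theta(Q)=cQ$, where $c=2(A_zQ_y-A_yQ_z)$. Hence $\theta(f)=cf$, and \eqref{normalize} yields a nonzero syzygy $\epsilon$ of degree $m-1$.

\smallskip
{\bf Claim 2:} The coordinates of $\epsilon$ have no common factor.
\smallskip

Such a factor divides the $2\times2$ minors of the matrix with rows $\delta_E$ and $\epsilon$. These minors do not change when $\epsilon$ is replaced by $\theta$, so up to sign they are $xg_1$, $xg_2$ and $yg_1+zg_2$. They have no common factor, by Claim 1 and \eqref{euler}.

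By (a), $C$ has at least two singular points, so $e\geq1$. Suppose that $e<m-1$. Since $m-1<2m-e$, it follows from \eqref{multiple} that $\epsilon$ is a multiple of a syzygy of degree $e$. This contradicts Claim 2. Thus $e=m-1$, and \eqref{formula} gives $\bour(C)=3m^2+1-\tau(C)$. By (a), the points at infinity contribute to $\tau(C)$ the amount
$$a(N+2)+b(2N+2)=(m+a)(m+b)+2m=2m^2+2m+ab.$$
Formula \eqref{bourformula} follows.

(c) We compute the length of the scheme $V(g_1,g_2)$ at each $p\in\CC^2$.

If $A(p)=Q(p)=0$, the gradients of $A$ and $Q$ at $p$ are independent. So $(g_1,g_2)=(A,Q)$ locally, and the length is one. There are $ab$ such points, and $C$ is smooth at them. If $A(p)=0\neq Q(p)$, the length is zero because $V(A)$ is smooth.

If $A(p)\neq0$, the length is the Milnor number of the function $G$ at $p$. Such a point lies on $C$ exactly when $G(p)\in\{0,1\}$. In that case $G-G(p)$ is a local equation of $C$, and the Milnor number equals $\tau_p(C)$ since $C$ is simple.

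The lengths add up to $(m-1)^2$ by Claim 1. Now compare with \eqref{bourformula}.
\end{proof}

\subsection{First examples}

\begin{Example}
Let $A=1$ and let $Q$ be a general form of degree $m$. The affine curves $Q=0$ and $Q=1$ are smooth, so $C$ is simple, with $m$ points of type $\sD_{2m+2}$. Here $\bour(C)=(m-1)^2=e^2$, which is the largest value allowed by the bound $\bour(C)\leq e^2$ of \cite{JNS}.
\end{Example}

\begin{Example}
Let $A=1$ and $Q=y^m+z^m$. The origin is the only critical point of $Q$, and $\tau_{\rm aff}(C)=(m-1)^2$. So $\bour(C)=0$ and $C$ is free. However, the origin is a point of multiplicity $m$, and $C$ is simple only for $m\leq3$.
\end{Example}

\subsection{Vanishing of the Bourbaki degree}

We need a polynomial whose critical points stay on two levels, yet are spread out enough to be simple. The Chebyshev polynomial $T_k$, defined by $T_k(\cos t)=\cos kt$, has degree $k$. Its $k-1$ critical points $\cos(j\pi/k)$, $0<j<k$, are nondegenerate, with critical values $(-1)^j$. If $k$ is odd, then $T_k$ is an odd polynomial and $0$ is not a critical point.

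\begin{Theorem}\label{main}
Let $m\geq2$. Write $T_{2m-1}(u)=uS(u^2)$, and set
$$g:=x^mT_m(y/x)+z^m,\qquad A:=x^{m-1}S(y/x)+z^{m-1}.$$
Then
$$C_m:=V\big(x(g^2-x^{2m})\big)\quad\text{and}\quad C'_m:=V\big(xy(yA^2-x^{2m-1})\big)$$
are maximizing curves of degree $2m+1$. Their singularities are, respectively,
$$m\,\sD_{2m+2}+(m-1)\,\sA_{m-1}\quad\text{and}\quad \sD_{4m}+(m-1)\,\sD_{2m+1}+(m-1)\,\sA_{m-2},$$
where the last summand is absent if $m=2$.
\end{Theorem}

\begin{proof}
Up to a scalar, the equation of $C_m$ is \eqref{curve} with $a=0$, $b=N=m$ and $G=Q=(g+x^m)/2$. Condition \eqref{transversal} holds because $g(0,y,z)=2^{m-1}y^m+z^m$. By Theorem~\ref{basic}~(a), there are $m$ points of type $\sD_{2m+2}$ at infinity.

The affine part of $C_m$ is the disjoint union of the two curves $T_m(y)+z^m=\pm1$. The critical points of $T_m(y)+z^m$ are the $m-1$ points $(\cos(j\pi/m),0)$, and each lies on one of these curves. As the critical points of $T_m$ are nondegenerate, the local equation there is $v^2+z^m=0$ for a suitable coordinate $v$. So these points have type $\sA_{m-1}$. Therefore $C_m$ is simple, $\tau_{\rm aff}(C_m)=(m-1)^2$, and $\bour(C_m)=0$ by \eqref{bourformula}.

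The equation of $C'_m$ is \eqref{curve} with $Q=y$, so that $a=m-1$, $b=1$ and $N=2m-1$. Condition \eqref{transversal} holds because $A(0,y,z)=(4y)^{m-1}+z^{m-1}$. At infinity there are $m-1$ points of type $\sD_{2m+1}$ and one point of type $\sD_{4m}$.

The affine part of $C'_m$ is the disjoint union of the line $y=0$ and the curve $yA^2=1$. The double cover $y=u^2$ is unramified over $y\neq0$, and the preimage of the latter curve is
$$T_{2m-1}(u)+uz^{m-1}=\pm1,\qquad u\neq0.$$
For $m=2$ this is smooth. For $m\geq3$ its singular points are given by $z=0$ and $T'_{2m-1}(u)=0$. There are $2m-2$ of them. After absorbing the unit $u$ into the coordinate $z$, one sees as above that each has type $\sA_{m-2}$. They are exchanged in pairs by $u\mapsto-u$, and so they give $m-1$ points of $C'_m$. Therefore $C'_m$ is simple, and
$$\bour(C'_m)=(m-1)^2-(m-1)-(m-1)(m-2)=0.$$

Both curves are thus simple, with $e=m-1$ and Bourbaki degree zero. Hence they are maximizing.
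\end{proof}

\begin{Example}
The first degree that was open is $11$. There the theorem gives
$$x\big((16y^5-20x^2y^3+5x^4y+z^5)^2-x^{10}\big)=0,$$
with singularities $5\sD_{12}+4\sA_4$, and
$$xy\big(y(256y^4-576xy^3+432x^2y^2-120x^3y+9x^4+z^4)^2-x^9\big)=0,$$
with singularities $\sD_{20}+4\sD_{11}+4\sA_3$. In both cases $\tau=76=3\cdot5^2+1$.
\end{Example}

\begin{Remark}\label{saito}
The freeness of $C_m$ can be checked independently. Put $U=T'_m/m$, so that $T_m^2-1=(y^2-1)U^2$. On $\CC^2$ consider
$$\theta_1=z^{m-1}\partial_y-U\partial_z,\qquad \theta_2=(y^2-1)U\partial_y+z(2T_m+z^m)\partial_z.$$
Then $\theta_1(g)=0$ and $\theta_2(g)=m(g^2-1)$, and the determinant of $\theta_1,\theta_2$ is $g^2-1$. Their homogenizations have degrees $m-1$ and $m+1$, and together with $\delta_E$ they have determinant $x(g^2-x^{2m})$. So Saito's criterion \cite{Saito} applies.
\end{Remark}

\subsection{Some consequences}

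Together with the even case (\cite{Persson}, \cite{DP}), the theorem gives a formula valid for both parities.

\begin{Corollary}
For every $n\geq4$, the largest total Tjurina number of a simple curve of degree $n$ is $\lfloor 3(n-1)^2/4\rfloor+1$.
\end{Corollary}

It also completes the list of exponents. The differences $0$ and $1$ below are already realized in \cite{DP}, but the curves $C_m$ provide them at little cost.

\begin{Corollary}
Let $1\leq e\leq e'$. There is a free simple curve with exponents $(e,e')$ if and only if $e'-e\leq2$.
\end{Corollary}

\begin{proof}
Such a curve has degree $e+e'+1$, so \eqref{DS} gives $2e>e+e'-3$. This is the necessity. For the converse, $V(xyz)$ has exponents $(1,1)$. It remains to realize $(m-1,m+1)$, $(m-1,m)$ and $(m,m)$ for each $m\geq2$. The first pair is realized by $C_m$.

Let $B=V(g^2-x^{2m})$. By the local equations found above, its singularities are $m\,\sA_{2m-1}+(m-1)\,\sA_{m-1}$, so $\tau(B)=3m^2-3m+1$. The homogenization of the derivation $\theta_1$ of Remark~\ref{saito} is a syzygy of degree $m-1$, and this is the initial degree by \eqref{DS}. Then \eqref{formula} gives $\bour(B)=0$. So $B$ is free with exponents $(m-1,m)$.

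Let $B'=B\cup V(y-x)$. Since $T_m(1)=1$ and $T'_m(1)\neq0$, the added line meets $B$ at one smooth point with multiplicity $m$, and transversally at the $m$ points where $z^m=-2$. This adds $\sA_{2m-1}+m\,\sA_1$, so $\tau(B')=3m^2$. A nonzero syzygy of degree $m-1$ for $B'$ would be tangent to $B$, hence congruent modulo $\delta_E$ to a nonzero scalar multiple of $\theta_1$. But $\theta_1$ is not tangent to $V(y-x)$. So the initial degree for $B'$ is at least $m$, and it equals $m$ by Lemma~\ref{odd}~(ii). Now \eqref{formula} gives $\bour(B')=0$.
\end{proof}

\section{Recovering the curve from its minimal syzygy}

In this section we start from a simple curve of degree $2m+1$ with $e=m-1$, and look for the pencil. The link is a closed $1$-form attached to the minimal syzygy.

\subsection{Logarithmic forms}

Let $Y$ be a smooth quasi-projective variety. A regular $1$-form on $Y$ is {\em logarithmic} if it has logarithmic poles on one, hence on any, smooth compactification with simple normal crossing boundary. We use the following facts from \cite[Section 3.2]{Deligne}: logarithmic $1$-forms are closed, they inject into $H^1(Y,\CC)$, and together with their complex conjugates they span this space.

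Let $\Omega=dx\wedge dy\wedge dz$, and write $\iota$ for contraction. To a derivation $\theta$ of degree $k-2$ we attach
$$\omega_\theta:=\iota_{\delta_E}\iota_\theta\Omega\in H^0(\PP^2,\Omega^1_{\PP^2}(k)).$$
Every section of $\Omega^1_{\PP^2}(k)$ is of this form, and $\omega_\theta=0$ only if $\theta\in R\delta_E$. With $\dv\theta$ denoting the divergence, one has
\begin{equation}\label{identities}
df\wedge\omega_\theta=nf\,\iota_\theta\Omega-\theta(f)\,\iota_{\delta_E}\Omega,\qquad
d\omega_\theta=k\,\iota_\theta\Omega-(\dv\theta)\,\iota_{\delta_E}\Omega.
\end{equation}
Hence, if $\theta$ is a syzygy,
\begin{equation}\label{closed}
d\big(f^{-k/n}\omega_\theta\big)=-f^{-k/n}(\dv\theta)\,\iota_{\delta_E}\Omega.
\end{equation}

The next two lemmas are versions of the known relation between syzygies and the cohomology of the Milnor fiber (compare \cite{DS-monodromy}).

\begin{Lemma}\label{log}
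Let $f=f_1\cdots f_r$, and let $\theta$ be a syzygy of degree $k-2$. Let $\Delta=\sum a_iV(f_i)$ be an effective $\QQ$-divisor of degree $k$ such that $(\PP^2,\Delta)$ is log canonical. Let $Y\to\PP^2\setminus C$ be a finite \'etale cover on which $\prod f_i^{a_i}$ has a single-valued branch $\phi$, viewed as a section of the pullback of $\Oc(k)$. Then $\omega_\theta/\phi$ is a logarithmic form on $Y$.
\end{Lemma}

\begin{proof}
Let $\pi\colon X\to\PP^2$ be an embedded resolution of $C$ obtained by repeatedly blowing up singular points of the reduced total transform. Let $D=\sum D_j$ be the reduced preimage of $C$, and set $c_j=1+\ord_{D_j}K_{X/\PP^2}$. Log canonicity means that $\pi^*\Delta\leq\sum c_jD_j$.

Near a point of $C$ choose coordinates $s,t$ and trivialize $\Oc(k)$. Then $\omega_\theta=\iota_v(ds\wedge dt)$, where $v$ is a vector field tangent to $C$. A vector field tangent to a reduced curve vanishes at its singular points. So it lifts to the blowup of such a point, and the lift is tangent to the total transform. Thus $v$ lifts to a vector field on $X$ tangent to $D$.

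Now $\pi^*(ds\wedge dt)$ is a section of $\Omega_X^2(\log D)(-\sum c_jD_j)$. Contracting with the lift of $v$, we find that $\pi^*\omega_\theta$ is a section of $\Omega^1_X(\log D)(-\sum c_jD_j)$.

Choose a compactification $\overline Y$ with simple normal crossing boundary such that the cover extends to a morphism $\rho\colon\overline Y\to X$. Forms with logarithmic poles pull back to forms with logarithmic poles. The divisor of $\phi$ is $\rho^*\pi^*\Delta\leq\rho^*\sum c_jD_j$, and the assertion follows.
\end{proof}

Let $M\subset\PP^3$ be the Milnor fiber, given by $w^n=f$ and $w\neq0$. It is a cyclic \'etale cover of $\PP^2\setminus C$, on which an $n$th root of unity $\zeta$ acts by $w\mapsto\zeta w$.

\begin{Lemma}\label{back}
Let $1\leq k\leq n-1$. Every logarithmic $1$-form on $M$ with character $\zeta\mapsto\zeta^{-k}$ equals $\omega_\theta/w^k$ for a syzygy $\theta$ of degree $k-2$ such that $\dv\theta=0$.
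\end{Lemma}

\begin{proof}
Such a form is $\eta=\omega/w^k$, where $\omega$ is a rational section of $\Omega^1_{\PP^2}(k)$ that is regular off $C$. At a smooth point of $C$ take local coordinates $s,t$, where $s$ is the dehomogenization of $f$. Write $\omega=\alpha\,ds+\beta\,dt$. The surface $w^n=f$ has local coordinates $w,t$, and
$$\eta=n\alpha w^{n-k}\,\frac{dw}{w}+\beta w^{-k}\,dt.$$
Both coefficients are regular along $w=0$. The orders of $\alpha$ and $\beta$ in $w$ are multiples of $n$. Hence $\alpha$ is regular along $C$, and $\beta$ vanishes on it.

It follows that $\omega=\omega_\theta$ for a derivation $\theta$ of degree $k-2$, and that $f$ divides $df\wedge\omega$. By \eqref{identities}, $f$ divides $\theta(f)$. By \eqref{normalize}, we may take $\theta$ to be a syzygy. Since $\eta$ is closed, \eqref{closed} gives $\dv\theta=0$.
\end{proof}

\subsection{Equality in the bound of Dimca and Sernesi}

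By Lemma~\ref{odd}, a maximizing curve of degree $n=2m+1$ has $h(C)\geq2n$. The curve $C_m$ has $h(C_m)=4m+2=2n$, so this restriction is sharp in every odd degree. We now describe the case of equality.

\begin{Theorem}\label{extremal}
Let $C=V(f)$ be a simple curve of degree $n=2m+1\geq5$, with $n$ not divisible by $3$. Suppose that $e=m-1$ and $h(C)\leq2n$. Then, in suitable coordinates and up to a scalar,
$$f=x\,Q\,(Q-x^m),$$
where $Q$ is a form of degree $m$ and $Q(0,y,z)$ has $m$ distinct roots. Moreover, $C$ is maximizing if and only if $Q(1,y,z)$ has no critical values other than $0$ and $1$.
\end{Theorem}

\begin{proof}
Let $\epsilon$ be a nonzero syzygy of degree $m-1$. By minimality, its coordinates are coprime.

\smallskip
{\bf Claim 1:} One has $\dv\epsilon=0$, and there is a nonzero syzygy $\theta$ of degree $m$ with $\dv\theta=0$.
\smallskip

The log canonical threshold of $C$ is at least $1/2+1/(2n)=(m+1)/n$. By Lemma~\ref{log}, the nonzero form $\omega_\epsilon/w^{m+1}$ is logarithmic on $M$. It is therefore closed, and $\dv\epsilon=0$ by \eqref{closed}. Its class is nonzero, so the character $\zeta^{-(m+1)}$ occurs in $H^1(M,\CC)$.

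This character has order $n$. Since the representation $H^1(M,\CC)$ is defined over $\QQ$, every character of order $n$ occurs in it. As $2(m+2)=n+3$ and $n$ is prime to $3$, one of these is $\zeta^{-(m+2)}$. Hence there is a nonzero logarithmic form whose character is $\zeta^{-(m+2)}$ or its conjugate $\zeta^{-(m-1)}$. By Lemma~\ref{back}, the second case would give a nonzero syzygy of degree $m-3<e$. So the first case holds, and the same lemma provides $\theta$.

\smallskip
{\bf Claim 2:} In suitable coordinates, $\epsilon=g_z\partial_y-g_y\partial_z$ for a form $g$ of degree $m$.
\smallskip

Since $m<n-1-e=m+1$, it follows from \eqref{multiple} that $\theta=\ell\epsilon$ for a nonzero linear form $\ell$. Then
$$0=\dv(\ell\epsilon)=\epsilon(\ell)+\ell\dv\epsilon=\epsilon(\ell).$$
The divergence is unaffected by linear changes of coordinates, so we may assume that $\ell=x$. Then $\epsilon=\epsilon_2\partial_y+\epsilon_3\partial_z$ with $\partial_y\epsilon_2+\partial_z\epsilon_3=0$, and $g$ is obtained by integration.

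The forms $g_y,g_z$ are coprime. In particular $x$ does not divide $g$, so $\bar g:=g(1,y,z)$ has degree $m$. The kernel of a nonzero derivation of $\CC[y,z]$ is of the form $\CC[q]$ for some polynomial $q$ (\cite{NN}). Apply this to the dehomogenization of $\epsilon$, and write $\bar g=\Psi(q)$. Then $\Psi'(q)$ divides both partial derivatives of $\bar g$, so $\Psi$ is linear and the kernel is $\CC[\bar g]$.

Consequently $f(1,y,z)=\Phi(\bar g)$ for a polynomial $\Phi$ in one variable. As $f$ is reduced, $\Phi$ has simple roots, and $m\deg\Phi$ is $2m$ or $2m+1$. Since $m\geq2$, we get $\deg\Phi=2$. Replacing $\bar g$ by an affine function of it, we can move the roots of $\Phi$ to $0$ and $1$. This gives the stated equation.

Suppose that $Q(0,y,z)$ has a multiple root $p$. If $V(Q)$ is singular at $p$, then so is $V(Q-x^m)$, and $C$ has multiplicity at least five at $p$. Otherwise $C$ has three smooth branches at $p$ with a common tangent. Neither singularity is simple. Thus \eqref{transversal} holds with $A=1$, and the last assertion is Theorem~\ref{basic}~(c).
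\end{proof}

This extends the restriction $h(C)\geq 2n$ to its boundary case.

\begin{Corollary}
Let $C$ be a maximizing curve of odd degree $n$ prime to $3$. If $C$ contains no line, or has no point of type $\sD_{n+1}$, then $h(C)>2n$.
\end{Corollary}

\begin{proof}
Combine Theorem~\ref{extremal} with Theorem~\ref{basic}~(a).
\end{proof}

\begin{Example}
The hypothesis on $n$ cannot be dropped. The curve
$$xyz\big((x^2+y^2+z^2)^3-27x^2y^2z^2\big)=0$$
of degree $9$ (compare \cite{DIPS}) has two points of type $\sE_7$ on each coordinate line. Its other singular points are seven nodes, at the coordinate points and at $(\pm1:\pm1:1)$. Thus $\tau=49$ and $h=18$. It is maximizing with $h=2n$, but it has no point of type $\sD$.
\end{Example}

\subsection{Relation to a theorem of Abel}

For a squarefree polynomial $F$ in one variable, Abel \cite{Abel} related the solvability of the Pell equation $P^2-W^2F=1$ to the existence of a differential with denominator $\sqrt F$ whose integral is a logarithm. In two variables, the minimal syzygy supplies such a differential. The following statement needs no restriction on the Coxeter numbers or on the degree modulo $3$.

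\begin{Theorem}\label{pell}
Let $C=V(xf_0)$ be a simple curve of degree $2m+1\geq5$. Suppose that $V(x)$ meets $V(f_0)$ with multiplicity at most two at every point, and set $F=f_0(1,y,z)$. Then $e=m-1$ if and only if there are $P,W\in\CC[y,z]$, with $W\neq0$, such that
$$P^2-W^2F=1.$$
In particular, this equation is solvable whenever $C$ is maximizing.
\end{Theorem}

\begin{proof}
Assume that $P,W$ exist. Since $\deg F=2m$, one has $\deg P=\deg W+m$. Differentiating the equation shows that $W$ divides $PP_y$ and $PP_z$. As $W$ is prime to $P$, it divides $P_y$ and $P_z$. So
$$\theta:=(P_z\partial_y-P_y\partial_z)/W$$
is a nonzero derivation of $\CC[y,z]$ with coefficients of degree at most $m-1$. It kills $P$, and hence it kills $W^2F$. It is therefore tangent to every component of $V(W^2F)$, and $F$ divides $\theta(F)$. Homogenize $\theta$ in degree $m-1$, with $\theta(x)=0$, and apply \eqref{normalize}. This gives $e\leq m-1$, and equality holds by Lemma~\ref{odd}.

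Conversely, let $\epsilon$ be a nonzero syzygy of degree $m-1$. The divisor $\Delta=V(x)+\frac12V(f_0)$ has degree $m+1$. The pair $(\PP^2,\Delta)$ is log canonical off $V(x)$, because $C$ is simple. The restriction of $\frac12V(f_0)$ to $V(x)$ has coefficients at most one. So the pair is also log canonical along $V(x)$, by inversion of adjunction (\cite[Theorem 7.5]{Kollar}).

Let $Y$ be the affine surface $w^2=F$, $w\neq0$, with its involution $\sigma\colon w\mapsto-w$. By Lemma~\ref{log}, $\eta=\omega_\epsilon/(x\sqrt{f_0})$ is a nonzero logarithmic form on $Y$. It satisfies $\sigma^*\eta=-\eta$.

\smallskip
{\bf Claim:} The form $\eta$ is a linear combination of forms $du/u$, with $u$ a unit on $Y$.
\smallskip

The curve $V(f_0)$ has at most simple singularities, so the double plane branched along it has at most rational double points. The direct image of its structure sheaf is $\Oc\oplus\Oc(-m)$, which has no $H^1$. Hence a compactification $\overline Y$ with simple normal crossing boundary $\sum B_i$ has irregularity zero. The residue map then embeds the logarithmic forms into the kernel of $\bigoplus\CC B_i\to H^2(\overline Y,\CC)$. This kernel is spanned by integral divisors. Each of them has a nonzero multiple that is principal, again because the irregularity is zero. That multiple is the divisor of a unit $u$ on $Y$, and it is the residue of $du/u$. This proves the claim.

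Write $\eta=\sum c_j\,du_j/u_j$. Since $\eta-\sigma^*\eta\neq0$, some quotient $u=u_j/\sigma^*u_j$ is nonconstant. It satisfies $u\cdot\sigma^*u=1$. On the normal affine surface $w^2=F$, each component of the curve $w=0$ is fixed by $\sigma$, so $u$ has order zero along it. Thus $u$ is regular on that surface, and $u=P+Ww$ with $P,W\in\CC[y,z]$. Then $P^2-W^2F=1$, and $W\neq0$ because $u$ is nonconstant.
\end{proof}

\begin{Remark}
(1) The curves \eqref{curve} satisfy the hypothesis on the line, and for them the equation reads
$$(2G-1)^2-(2A)^2\,Q\,(G-1)=1.$$

(2) Some hypothesis on the line is needed. The quintic $x(xy^3-z^4)=0$ has singularities $\sE_6+\sA_7$, so it is maximizing. The ring $\CC[y,z,w]/(w^2-y^3+z^4)$ is a positively graded domain, so its units are constant. Hence the Pell equation for $F=y^3-z^4$ has no solution with $W\neq0$.
\end{Remark}

\begin{Question}
\begin{enumerate}
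\item Does every maximizing curve of sufficiently large odd degree contain a line as in Theorem~\ref{pell}? Is there an irreducible maximizing curve of odd degree?
\item Does Theorem~\ref{extremal} hold for all sufficiently large odd $n$ divisible by $3$?
\end{enumerate}
\end{Question}

\end{document}
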